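\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A short proof of the sharp form of Mori's theorem]
{A short proof of the sharp form\\ of Mori's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao recently settled Mori's conjecture: a $K$-quasiconformal homeomorphism $f$ of the unit disk
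that fixes the origin satisfies $\abs{f(a)-f(b)}\le16^{1-1/K}\abs{a-b}^{1/K}$, and the constant
cannot be lowered. We give a short proof. Along a Beltrami path we apply Agard's distortion theorem
to three kinds of cross-ratios, and the resulting bounds combine into the required differential
inequality. One argument covers all pairs of points, and no singular integral is estimated.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Write $\D$ for the open unit disk. Given $K\ge1$, we denote by $\F_K$ the set of
orientation-preserving $K$-quasiconformal homeomorphisms $f$ from $\D$ onto $\D$ such that
$f(0)=0$. The \emph{Mori constant} $M(K)$ is the least $C$ for which
$\abs{f(a)-f(b)}\le C\abs{a-b}^{1/K}$ whenever $f\in\F_K$ and $a,b\in\D$. Its value was
conjectured in \cite[p.~68]{LV} and determined by Gao \cite{Gao}. The purpose of this note is to
prove Gao's theorem more simply.

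\begin{theorem}[Gao]\label{thm:main}
If $K\ge1$ and $f\in\F_K$, then
\begin{equation}\label{eq:main}
\abs{f(a)-f(b)}\le16^{1-1/K}\abs{a-b}^{1/K}\qquad(a,b\in\overline{\D}).
\end{equation}
Moreover, $M(K)=16^{1-1/K}$.
\end{theorem}

\subsection{Previous results}
The lower bound $M(K)\ge16^{1-1/K}$ is due to Lehto and Virtanen \cite[p.~68]{LV}. The main upper
bounds are listed in Table~\ref{tab:bounds}; for Semenov's work we rely on the account in
\cite[\S\S1.2--1.3]{Gao}. Fehlmann and Vuorinen \cite{FV} showed, in all dimensions, that the
constant tends to $1$ with $K$. For two boundary points, \eqref{eq:main} is contained in
\cite[Thm.~15.5]{AVV}. For maps with identity boundary values, Prause \cite{Pra} found the best
constant $4^{1-1/K}$.

\begin{table}[ht]
\centering\small
\caption{Upper bounds for $M(K)$.}\label{tab:bounds}
\begin{tabular}{lll}
\toprule
Author & Year & Bound\\
\midrule
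Mori \cite{Mori} & 1956 & $16$\\
Semenov & 1987 & $124^{1-1/K}$\\
Qiu \cite{Qiu} & 1997 & $46^{1-1/K}$\\
Gao \cite{Gao} & 2026 & $16^{1-1/K}$\\
\bottomrule
\end{tabular}
\end{table}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{Gao}. Following
Semenov, it passes to an infinitesimal inequality. That inequality is then deduced from four linear
bounds for the velocity field, a comparison theorem and a series expansion for an integral with
three poles, and separate estimates in four regions of the space of pairs $(a,b)$.

\subsection{Strategy of the proof}
We keep the reduction of Semenov and Gao and give a new proof of the infinitesimal inequality.
No statement of \cite{Gao} is assumed.

\smallskip\noindent\emph{The reduction (Section~\ref{sec:reduction}).}
Up to a rotation, $f$ is joined to the identity by a path $f_t$, $0\le t\le\log K$. Put
\[
d=\abs{f_t(a)-f_t(b)},\qquad r_1=\abs{f_t(a)},\qquad r_2=\abs{f_t(b)},\qquad S=r_1+r_2,
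\]
and let a dot denote the derivative in $t$. It is enough to show that $\dot d/d<\log(16/d)$.

\smallskip\noindent\emph{The infinitesimal bound (Sections~\ref{sec:linear} and~\ref{sec:proof}).}
Suppose that this fails at some time, and let $z^*=1/\bar z$. Agard's theorem limits the speed of
every cross-ratio along the path. We use it for the following quadruples, with the following
outcomes.
\begin{itemize}[leftmargin=2.6em,itemsep=3pt]
\item[(A)] The points $\pm\sqrt a,\pm\sqrt b$ give
$\dot r_1+\dot r_2\ge S\log\frac2S+\frac34\cdot\frac{d^2}{S}$.
\item[(S)] The points $a,b,a^*,b^*$ give
$\min\{\dot r_1,\dot r_2\}<\frac14\cdot\frac{d^2}{S}$.
\item[(I)] The points $a,b,a^*,\infty$ and $b,a,b^*,\infty$ give
$\max\{\dot r_1,\dot r_2\}\le S\log\frac2S+\frac12\cdot\frac{d^2}{S}$.
\end{itemize}
The sum of the last two inequalities contradicts the first.

Behind (A) and (S) are the angle theorem of Agard and Gehring \cite{AG} and the quasiconformal
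Schwarz lemma. The idea of using their infinitesimal forms in this problem is taken from
\cite[\S4]{Gao}, and lifting by a square root is a classical device that goes back at least to
Mori \cite{Mori}. What is new is the use of the cross-ratios in (I), together with the term of
order $d^2$ retained in (A). These replace the three-pole integral and the division into regions.

\section{Preliminaries}

\subsection{Quasiconformal mappings}
Our reference for the basic theory is \cite{LV}. Each $f\in\F_K$ extends continuously to
$\overline{\D}$, and then, by $f(z^*)=f(z)^*$, to a $K$-quasiconformal homeomorphism of the sphere
$\widehat{\C}$ fixing $0$ and $\infty$. We always regard $f$ as extended in this way. The complex
dilatation $\mu_f=f_{\bar z}/f_z$ satisfies $\norm{\mu_f}_\infty\le(K-1)/(K+1)$, and for two
quasiconformal maps
\begin{equation}\label{eq:composition}
\abs{\mu_{g\circ f^{-1}}\circ f}
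=\frac{\abs{\mu_g-\mu_f}}{\abs{1-\overline{\mu_f}\,\mu_g}}\quad\text{a.e.}
\end{equation}

\subsection{The Beltrami equation}
We need the measurable Riemann mapping theorem with a parameter, in its form for the disk.

\begin{theorem}[Ahlfors--Bers \cite{AB}]\label{thm:AB}
Let $\mu\in L^\infty(\D)$ satisfy $\norm{\mu}_\infty\le1$. For each $k\in(-1,1)$, exactly one
quasiconformal homeomorphism $w_k$ of $\D$ onto $\D$ has complex dilatation $k\mu$ and fixes $0$
and $1$. For each $z\in\overline{\D}$, the function $k\mapsto w_k(z)$ is differentiable.
\end{theorem}

The family $f_t=w_{\tanh(t/2)}$, $t\ge0$, will be called the \emph{Beltrami path} of $\mu$. It
starts at the identity.

\subsection{Some functions}
For $0<p<1$ and $p'=\sqrt{1-p^2}$, let
\[
\K(p)=\int_0^{\pi/2}\frac{\dd\theta}{\sqrt{1-p^2\sin^2\theta}},\qquad
\G(p)=\frac\pi2\,\frac{\K(p')}{\K(p)},\qquad
\varphi_K(p)=\G^{-1}\Bigl(\frac{\G(p)}K\Bigr).
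\]
The Gr\"otzsch modulus $\G$ decreases from $\infty$ to $0$. It has the standard properties
\begin{equation}\label{eq:G}
\G'(p)=-\frac{\pi^2}{4pp'^2\K(p)^2},\qquad
\G(p)\le\log\frac{2(1+p')}{p},\qquad
\lim_{p\to0}\Bigl(\G(p)-\log\frac4p\Bigr)=0;
\end{equation}
see \cite[(1.20)]{AQV} for the first and \cite[Ch.~II, \S2]{LV} for the other two. To $x>0$ we
attach $p=\sqrt{x/(1+x)}$, so that
\begin{equation}\label{eq:xp}
x=\frac{p^2}{p'^2},\qquad \frac{x}{(1+x)^2}=p^2p'^2,\qquad \frac{1-x}{1+x}=2p'^2-1,
\end{equation}
and we set
\[
\eta_K(x)=\frac{\varphi_K(p)^2}{1-\varphi_K(p)^2},\qquad
\Lambda(x)=\frac4\pi\K(p)\K(p').
\]
Then $\eta_1(x)=x$ and $\Lambda(1/x)=\Lambda(x)$. The formula for $\G'$ gives
\begin{equation}\label{eq:eta-derivative}
\frac{\partial}{\partial K}\log\eta_K(x)\Big|_{K=1}
=\frac{2}{pp'^2}\cdot\frac{-\G(p)}{\G'(p)}
=2\Bigl(\frac2\pi\K(p)\Bigr)^2\G(p)=\Lambda(x).
\end{equation}

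The absolute cross-ratio of four distinct points of $\widehat{\C}$ is
\[
[z_1,z_2,z_3,z_4]=\frac{\abs{z_1-z_2}\,\abs{z_3-z_4}}{\abs{z_1-z_3}\,\abs{z_2-z_4}},
\]
where factors containing $\infty$ are omitted. The following is the only distortion theorem we use.

\begin{theorem}[{Agard \cite{Ag}; see also \cite[(1.6), (1.7)]{AQV}}]\label{thm:agard}
Every $K$-quasiconformal homeomorphism $F$ of $\widehat{\C}$ satisfies
\[
[F(z_1),F(z_2),F(z_3),F(z_4)]\le\eta_K\bigl([z_1,z_2,z_3,z_4]\bigr).
\]
\end{theorem}

The references state that $\abs{F(z)}\le\eta_K(\abs z)$ when $F$ fixes $0$, $1$ and $\infty$. This
is the same assertion, since the cross-ratio is M\"obius invariant and $[0,z,1,\infty]=\abs z$.

We need two estimates for $\Lambda$. A version of the first with the best constant appears in
\cite[\S2.3]{Gao}, where it is derived from a theorem of Qiu and Vuorinen. The constant $8\ee$ is
good enough here and can be obtained directly.

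\begin{lemma}\label{lem:Lambda}
For every $x>0$,
\begin{align}
\Lambda(x)&\le\log\frac{8\ee(1+x)^2}{x},\label{eq:La}\\
\frac{\abs{1-x}}{1+x}\,\Lambda(x)&\le\log\frac{16(1+x)^2}{x}-\frac{6x}{(1+x)^2}.\label{eq:Lb}
\end{align}
\end{lemma}

\begin{proof}
Both inequalities are unchanged by $x\mapsto1/x$, so let $x\le1$. Take $c=p'\in[1/\sqrt2,1)$ as the
variable and put
\[
N=\log\frac{2(1+c)}{p}=\log2+\operatorname{artanh}c.
\]
By the Cauchy--Schwarz inequality,
\[
\Bigl(\frac2\pi\K(p)\Bigr)^2\le\frac2\pi\int_0^{\pi/2}\frac{\dd\theta}{1-p^2\sin^2\theta}=\frac1c,
\]
so \eqref{eq:eta-derivative} and \eqref{eq:G} give $\Lambda(x)\le2N/c$. Also $N\ge2c$, because
$\dd N/\dd c=1/p^2\ge2$ and $N=\log(2+2\sqrt2)=1.574\ldots>\sqrt2$ at $c=1/\sqrt2$. Hence
\[
\frac{\dd}{\dd c}\Bigl(\frac Nc+\log(pc)\Bigr)
=\frac1{cp^2}-\frac N{c^2}-\frac c{p^2}+\frac1c=\frac{2c-N}{c^2}\le0.
\]
Comparison with the value at $c=1/\sqrt2$ yields
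\[
\tfrac12\Lambda(x)+\log(pc)\le\sqrt2\log(2+2\sqrt2)-\log2=1.533\ldots
<1.539\ldots=\tfrac12\log(8\ee).
\]
By \eqref{eq:xp}, this is \eqref{eq:La}.

For \eqref{eq:Lb}, write $2c^2-1=c-(1-c)(1+2c)$. Using $N\ge2c$ again, we get
\[
(2c^2-1)\Lambda(x)\le(2c^2-1)\frac{2N}{c}\le2N-4(1-c)(1+2c)\le2\log\frac4{pc}-6p^2c^2.
\]
The last step holds because $2(1+c)\le4/c$ and $4(1+2c)\ge12c\ge6c^2(1+c)$.
\end{proof}

\section{The infinitesimal bound and the main theorem}\label{sec:reduction}

\subsection{Infinitesimal bound}
The next statement corresponds to the infinitesimal bound of \cite[\S3.2]{Gao}, with $\log K$ as
the time.

\begin{theorem}\label{thm:infinitesimal}
Let $(f_t)$ be a Beltrami path, let $a,b\in\D\setminus\{0\}$ be distinct, and put
$d(t)=\abs{f_t(a)-f_t(b)}$. Then
\[
\frac{\dot d}{d}<\log\frac{16}{d}\qquad(t\ge0).
\]
\end{theorem}

We postpone its proof to Sections~\ref{sec:linear} and~\ref{sec:proof}.

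\subsection{Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:infinitesimal}}
The members of $\F_1$ are rotations, so assume $K>1$. By continuity we may take $a$ and $b$ distinct
and in $\D\setminus\{0\}$. Put $T=\log K$, so that $\tanh(T/2)=(K-1)/(K+1)$, and let $(f_t)$ be the
Beltrami path of $\mu_f/\tanh(T/2)$. The maps $f$ and $f_T$ have the same dilatation and both fix
$0$, so $f\circ f_T^{-1}$ is a rotation. Thus $d(0)=\abs{a-b}$ and $d(T)=\abs{f(a)-f(b)}$.
By Theorem~\ref{thm:infinitesimal},
\[
\frac{\dd}{\dd t}\Bigl(\ee^t\log\frac{16}d\Bigr)
=\ee^t\Bigl(\log\frac{16}d-\frac{\dot d}d\Bigr)>0.
\]
Therefore $K\log(16/d(T))\ge\log(16/d(0))$, which is \eqref{eq:main}. The value of $M(K)$ then
follows from Proposition~\ref{prop:sharp} below.\qed

\subsection{Sharpness}
For completeness we recall the example of Lehto and Virtanen \cite[pp.~67--68]{LV}, which is also
presented in \cite[\S3.4]{Gao}.

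\begin{proposition}\label{prop:sharp}
For all $K\ge1$ we have $M(K)\ge16^{1-1/K}$.
\end{proposition}

\begin{proof}
Let $0<p<1$ and $q=\varphi_K(p)$. The upper half-plane with vertices $0,p^2,1,\infty$ is conformally
equivalent to a rectangle with side ratio $\K(p')/\K(p)=\frac2\pi\G(p)$. Since $\G(q)=\G(p)/K$, an
affine map between rectangles induces a $K$-quasiconformal self-map $h$ of the half-plane that fixes
$0,1,\infty$ and sends $p^2$ to $q^2$.

The function $J(z)=(2-z-1/z)/4$ maps the upper half of $\D$ conformally onto the upper half-plane,
and takes $1,\ee^{\ii\theta},-1,0$ to $0,\sin^2(\theta/2),1,\infty$. So $J^{-1}\circ h\circ J$
preserves $[-1,1]$ and fixes $0$. Reflection in the real axis extends it to a map $f\in\F_K$, which
takes the points $\ee^{\pm2\ii\arcsin p}$ to the points $\ee^{\pm2\ii\arcsin q}$. The corresponding
chords have lengths $4pp'$ and $4qq'$. As $p\to0$, the limit in \eqref{eq:G} gives
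$q\sim4^{1-1/K}p^{1/K}$, whence
\[
M(K)\ge\lim_{p\to0}\frac{4qq'}{(4pp')^{1/K}}=16^{1-1/K}.\qedhere
\]
\end{proof}

\section{Three linear bounds for the velocity}\label{sec:linear}

We begin by differentiating Agard's inequality.

\begin{lemma}\label{lem:speed}
Let $(f_t)$ be a Beltrami path, let $z_1,\dots,z_4\in\widehat{\C}$ be distinct, and put
$x(t)=[f_t(z_1),f_t(z_2),f_t(z_3),f_t(z_4)]$. Then $\abs{\dot x}/x\le\Lambda(x)$.
\end{lemma}

\begin{proof}
The function $x$ is differentiable by Theorem~\ref{thm:AB}. Let $h>0$, $k=\tanh(t/2)$ and
$l=\tanh((t+h)/2)$. By \eqref{eq:composition}, the dilatation of $f_{t+h}\circ f_t^{-1}$ has modulus
at most $(l-k)/(1-kl)=\tanh(h/2)$. This map is therefore $\ee^h$-quasiconformal, and
Theorem~\ref{thm:agard} gives $x(t+h)\le\eta_{\ee^h}(x(t))$. Equality holds at $h=0$, so
$\dot x/x\le\Lambda(x)$ by \eqref{eq:eta-derivative}. Exchanging $z_2$ and $z_3$ turns $x$ into
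$1/x$ and gives $-\dot x/x\le\Lambda(1/x)=\Lambda(x)$.
\end{proof}

From now on $(f_t)$, $a$ and $b$ are as in Theorem~\ref{thm:infinitesimal}, and $\mu$ is the
coefficient that defines the path. Write $a_t=f_t(a)$, $b_t=f_t(b)$ and
\[
d=\abs{a_t-b_t},\qquad r_1=\abs{a_t},\qquad r_2=\abs{b_t},\qquad S=r_1+r_2.
\]
These are differentiable functions of $t$, with $d>0$ and $0<r_j<1$. We also put
\[
E=\frac{\dot d}{d}-\log\frac{16}{d},\qquad H(y)=y\log\frac2y\quad(y>0).
\]

\begin{proposition}[Three linear bounds]\label{prop:three}
At every time $t\ge0$,
\begin{align}
\dot r_1+\dot r_2&\ge SE+H(S)+\frac{3d^2}{4S},\tag{A}\label{eq:A}\\
E+\sum_{j=1}^2\frac{r_j}{1-r_j^2}\Bigl(\dot r_j-\frac{d^2}{4S}\Bigr)&<0,\tag{S}\label{eq:S}\\
\frac{r_j(1-r_j^2)}{1+r_j^2}\,E+\dot r_j&\le H(S)+\frac{d^2}{2S}\qquad(j=1,2).\tag{I}\label{eq:I}
\end{align}
\end{proposition}

\begin{proof}
(A) Lift $f_t$ through $z\mapsto z^2$ to the odd homeomorphism $g_t$ of $\overline{\D}$ with
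$g_t(z)^2=f_t(z^2)$ and $g_t(1)=1$. It is quasiconformal with dilatation
$\tanh(t/2)\,\mu(z^2)\bar z/z$, so $(g_t)$ is again a Beltrami path. Fix square roots of $a$ and $b$
and let $\alpha,\beta$ be their images under $g_t$. Then $\alpha^2=a_t$, $\beta^2=b_t$, and
Lemma~\ref{lem:speed} applies to
\[
x=[\alpha,\beta,-\beta,-\alpha]=\frac{\abs{\alpha-\beta}^2}{\abs{\alpha+\beta}^2}.
\]
Since $\abs{\alpha-\beta}\,\abs{\alpha+\beta}=d$ and
$\abs{\alpha-\beta}^2+\abs{\alpha+\beta}^2=2S$, we have
\[
\frac{x}{(1+x)^2}=\frac{d^2}{4S^2}.
\]
Logarithmic differentiation and \eqref{eq:Lb} give
\[
\frac{\dot d}d-\frac{\dot S}S=\frac12\cdot\frac{1-x}{1+x}\cdot\frac{\dot x}x
\le\log\frac{8S}d-\frac{3d^2}{4S^2}.
\]
Subtracting $\log(16/d)$ and multiplying by $S$, we obtain \eqref{eq:A}.

\smallskip
(S) Put $D=(1-r_1^2)(1-r_2^2)$ and $u=d^2/\sqrt D$. As $f_t$ commutes with $z\mapsto z^*$,
Lemma~\ref{lem:speed} applies to
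\[
x=[a_t,b_t,a_t^*,b_t^*]=\frac{d^2}{D},\qquad\text{for which}\qquad
\frac{(1+x)^2}{x}=\frac{(\sqrt D+u)^2}{d^2}\le\frac{(1+u)^2}{d^2}.
\]
From \eqref{eq:La} and the inequality $\log y\le y-1$ we get
\[
E+\sum_{j=1}^2\frac{r_j\dot r_j}{1-r_j^2}=\frac{\dot x}{2x}-\log\frac{16}d
\le\frac12\log\frac\ee2+\log\frac{1+u}4<\frac12+\frac{u-3}4<\frac u4.
\]
On the other hand, $(1-r_1r_2)^2=D+(r_1-r_2)^2\ge D$, so
\[
\frac{d^2}{4S}\sum_{j=1}^2\frac{r_j}{1-r_j^2}=\frac{d^2(1-r_1r_2)}{4D}\ge\frac u4.
\]
The difference of these two inequalities is \eqref{eq:S}.

\smallskip
(I) By symmetry let $j=1$. Write $r=r_1$, $w=r(1-r^2)/(1+r^2)$ and $v=d^2/(1-r^2)$. We apply
Lemma~\ref{lem:speed} to
\[
x=[a_t,b_t,a_t^*,\infty]=\frac{rd}{1-r^2},\qquad\text{for which}\qquad
\frac{\dot x}x=\frac{\dot d}d+\frac{\dot r}w.
\]
The Cauchy--Schwarz inequality for the vectors $(r,\sqrt{1-r^2})$ and $(d,\sqrt{1-r^2})$ shows that
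\[
\frac{(1+x)^2}x=\frac{(rd+1-r^2)^2}{rd(1-r^2)}\le\frac{d^2+1-r^2}{rd(1-r^2)}=\frac{1+v}{rd}.
\]
With $\tau=\log(1/r)$, it follows from \eqref{eq:La} and $\log y\le y-1$ that
\[
E+\frac{\dot r}w\le\tau+1+\log\frac{1+v}2\le\tau+\frac12+\frac v2.
\]
We multiply by $w$ and note that
\[
\frac{wv}2=\frac{rd^2}{2(1+r^2)}\le\frac{d^2}4\le\frac{d^2}{2S}.
\]
So \eqref{eq:I} will follow from $w(\tau+\frac12)\le H(S)$. Since $H$ is concave and $r<S<1+r$, it
is enough to check this with $r$ and with $1+r$ in place of $S$. The first case is
\[
w\bigl(\tau+\tfrac12\bigr)\le r(\tau+\log2)=H(r).
\]
For the second, $\tau+\frac12\le1+\frac12\tau^2\le\cosh\tau=(1+r^2)/(2r)$, and therefore
\[
w\bigl(\tau+\tfrac12\bigr)\le(1+r)\,\frac{1-r}2\le(1+r)\log\frac2{1+r}=H(1+r).\qedhere
\]
\end{proof}

\section{Proof of the infinitesimal bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinitesimal}]
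Suppose that $E\ge0$ at some time. By \eqref{eq:S}, one of $\dot r_1,\dot r_2$ is less than
$d^2/(4S)$. By \eqref{eq:I}, the other is at most $H(S)+d^2/(2S)$. Thus
\[
\dot r_1+\dot r_2<H(S)+\frac{3d^2}{4S},
\]
contrary to \eqref{eq:A}. Hence $E<0$ for all $t\ge0$.
\end{proof}

\end{document}
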